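\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,ytableau}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ques}[thm]{Question}

\newcommand{\fkG}{\mathfrak{G}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Arm}{\mathrm{Arm}}
\newcommand{\Leg}{\mathrm{Leg}}
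\newcommand{\Hecke}{\mathrm{Hecke}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cev}{\overleftarrow}

\title[Non-vanishing of double Edelman--Greene coefficients]{Non-vanishing of double Edelman--Greene coefficients and of structure constants in equivariant $K$--theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double $\beta$--Edelman--Greene coefficients of Lam, Lee and Shimozono are indexed by a permutation and a partition.
Gregory, Hamaker and Yu asked which of them are non-zero.
We answer this question for all permutations: the partition must lie between an explicit lower bound and the shape of a Hecke tableau.
We also find the lowest degree of every non-zero coefficient.
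When $\beta=0$, our criterion can be tested in randomized polynomial time.
The proof is geometric and works on any flag variety.
It shows that in every Lie type, the non-vanishing of Schubert structure constants in equivariant $K$--theory is determined by Bruhat order and ordinary $K$--theory.
The analogous statement in cohomology, conjectured by Chen, Fan, Xiong and Yao, follows in all types.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when certain positive quantities in equivariant Schubert calculus are non-zero.
Our main examples are the \emph{double $\beta$--Edelman--Greene coefficients} of Lam, Lee and Shimozono~\cite{LLS1,LLS2}, which are equivariant $K$--theoretic versions of the coefficients in the Schur expansion of a Stanley symmetric function~\cite{EG}.
Much is known about their positivity.
It was proved geometrically in~\cite{LLS1} for $\beta=0$ and by Anderson~\cite{And} in general.
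Positive formulas were found by Gregory, Hamaker and Yu~\cite{GHY} for vexillary permutations, and by Chou and Yu~\cite{CY} for $\beta=0$.
In~\cite[\S 5.3]{GHY}, the authors ask which coefficients are non-zero, and point out that their formula decides this in the vexillary case.
We give an answer for all permutations in terms of classical tableaux.

Let $S_\ZZ$ be the group of permutations of $\ZZ$ with finite support, and let $\bfx=(x_i)_{i\in\ZZ}$, $\bfy=(y_i)_{i\in \ZZ}$ and $\bfx_-=(x_i)_{i\le0}$.
The coefficients $j^w_\mu(\beta;\bfy)$ arise when the double $\beta$--Stanley symmetric function of $w\in S_\ZZ$ is written in the basis of double stable $\beta$--Grothendieck functions:
\begin{equation}
\label{eq:j}
F_w(\beta;\bfx_-;\bfy)=\sum_\mu j^w_\mu(\beta;\bfy)\,G_\mu(\beta;\bfx_-;\bfy).
\end{equation}
At $\bfy=0$ they count \emph{Hecke tableaux} for $w$~\cite{BKSTY}.
Let $\Hecke(w)$ be the set of shapes of these tableaux.
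Let $\Red(w)\subseteq\Hecke(w)$ consist of the shapes of size $\ell(w)$, which are those of the reduced word tableaux from~\cite{EG}.

For integers $p\le q$, set $k_w(p,q)=\#\{i\le p: w(i)>q\}$.
For a partition $\nu$ with $d$ cells on the diagonal, set
\[
\Arm(\nu)=\{\nu_r-r+1:1\le r\le d\}
\quad\mbox{and}\quad
\Leg(\nu)=\{c-\nu'_c:1\le c\le d\}.
\]
Say $\nu$ is \emph{$w$--admissible} if for all $p\le q$,
\begin{equation}
\label{eq:admissible}
\#\big(\Arm(\nu)\setminus(p,q]\big)\ge k_w(p,q)
\quad\mbox{and}\quad
\#\big(\Leg(\nu)\setminus(p,q]\big)\ge k_{w^{-1}}(p,q).
\end{equation}

\begin{thm}
\label{t:main}
Let $w\in S_\ZZ$ and let $\mu$ be a partition.
Then $j^w_\mu(\beta;\bfy)\ne0$ if and only if
\[
\nu\subseteq\mu\subseteq\lambda\quad\mbox{for some $w$--admissible $\nu$ and some $\lambda\in\Hecke(w)$.}
\]
In this case, the lowest degree of $j^w_\mu(\beta;\bfy)$ as a power series in $\bfy$ is $\min\{|\lambda\setminus\mu|:\lambda\in\Red(w)\}$.
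\end{thm}

Only one partition $\nu$ needs to be tested, and it is found by a greedy algorithm (Lemma~\ref{l:kappa}).
Since Theorem~\ref{t:main} gives the lowest degree, it also covers the specializations $\beta=0$ and $\bfy=0$ singled out in~\cite{GHY}.
Write $j^w_\mu(\bfy)=j^w_\mu(0;\bfy)$.

\begin{cor}
\label{c:special}
Let $w\in S_\ZZ$ and let $\mu$ be a partition.
\begin{enumerate}
\item[(a)] We have $j^w_\mu(\bfy)\ne0$ if and only if $\nu\subseteq\mu\subseteq\lambda$ for some $w$--admissible $\nu$ and some $\lambda\in\Red(w)$.
This can be decided in randomized polynomial time.
\item[(b)] We have $\mu\in\Hecke(w)$ if and only if $\rho\subseteq\mu\subseteq\lambda$ for some $\rho\in\Red(w)$ and some $\lambda\in\Hecke(w)$.
\end{enumerate}
\end{cor}

Our method applies just as well to Schubert structure constants.
Let $G$ be a connected complex reductive group with Borel subgroup $B$, maximal torus $T\subseteq B$ and Weyl group $W$.
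The classes $\cO^w$ of the opposite Schubert varieties form a basis of $K_T(G/B)$, with
\[
\cO^u\cdot\cO^v=\sum_w c^w_{uv}\,\cO^w .
\]
Let $\overline c^{\,w}_{uv}\in\ZZ$ be the corresponding constants in ordinary $K$--theory.
Write $\le$ for Bruhat order and $\le_L$ for left weak order, so $v'\le_L v$ means $v=zv'$ with $\ell(v)=\ell(z)+\ell(v')$.

\begin{thm}
\label{t:structure}
For $u,v,w\in W$, we have $c^w_{uv}\ne0$ if and only if $v\le w$ and $\overline c^{\,w}_{uv'}\ne0$ for some $v'\le_L v$.
The same statement holds for the structure constants of $H_T^*(G/B)$ and $H^*(G/B)$.
\end{thm}

For the cohomology of Grassmannians, Theorem~\ref{t:structure} is due to Anderson, Richmond and Yong~\cite{ARY}, who used it to prove their equivariant Horn and saturation theorems; see also~\cite{RYY}.
Chen, Fan, Xiong and Yao~\cite{CFXY} conjectured a symmetric form of the statement for the cohomology of type A flag varieties, proved it for three families, and predicted it in all types.
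Type A cohomology is treated by Zeng, Hasan, Yang, Meng and Kvinge~\cite[App.~B.1.8]{ZHYMK}.
Theorem~\ref{t:structure} proves the prediction in all types and extends it to $K$--theory.

Both theorems are instances of one geometric result, Theorem~\ref{t:geometric}, whose proof has three steps.
We first let a Schubert variety move with its flag.
As in Brion's proof of positivity~\cite{Bri02}, a vanishing theorem shows that the resulting family of intersections is described by a single sheaf on the space of flags.
We keep the case where the general intersection is empty, and observe that the sheaf is either zero or supported on all flags with non-empty intersection.
Next, Demazure operators tell us when the sheaf is zero.
Finally, our coefficient is the $K$--polynomial of this sheaf on a positively graded slice, so it vanishes only if the sheaf vanishes on the slice.

\medskip
\noindent\textbf{Organization:}
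Section~\ref{s:background} contains the combinatorial preliminaries.
In Section~\ref{s:main} we prove the geometric result and deduce Theorem~\ref{t:structure}.
Section~\ref{s:proof} proves Theorem~\ref{t:main} and Corollary~\ref{c:special}.
Section~\ref{s:remarks} gives a dominance bound and discusses what remains open.

\section{Preliminaries}
\label{s:background}

Let $s_i\in S_\ZZ$ be the transposition $(i,i+1)$ and let $*$ be the Demazure product, so $s_i*w$ is the longer of $w$ and $s_iw$.
We use the total order $1\prec2\prec\dots\prec-2\prec-1\prec0$ on $\ZZ$.

\subsection{Tableaux}
We identify partitions with their Young diagrams.
Write $\nu'$ for the transpose of $\nu$ and $d(\nu)$ for its number of diagonal cells.
An \emph{increasing tableau} is a filling of a partition by integers that increases strictly along rows and down columns.
Its \emph{word} $(a_1,\dots,a_m)$ lists the columns from left to right, each from bottom to top.
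It is a \emph{Hecke tableau for $w$} if $s_{a_1}*\dots*s_{a_m}=w^{-1}$.
It then has at least $\ell(w)$ cells, and we call it \emph{reduced} if equality holds.

\begin{lem}
\label{l:shapes}
Let $w\in S_\ZZ$.
A partition $\mu$ lies in $\Hecke(v)$ for some $v\le_L w$ if and only if $\mu\subseteq\lambda$ for some $\lambda\in\Hecke(w)$.
The same holds with $\Red$ in place of $\Hecke$.
\end{lem}

\begin{proof}
The row and column words of an increasing tableau differ by commutations, so transposition takes Hecke tableaux for $v$ to Hecke tableaux for $v^{-1}$.
After transposing, the Hecke insertion bijection of~\cite[\S3]{BKSTY} has the following two properties.
\begin{itemize}
\item Inserting $a$ into a Hecke tableau for $v$ gives a Hecke tableau for $s_a*v$, and adds at most one cell to the shape.
\item Given a Hecke tableau for $w$ and any corner, reverse insertion removes that corner and gives a Hecke tableau for some $v$ with $w=s_a*v$.
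\end{itemize}
If $v\le_Lw$, then $\ell(w)-\ell(v)$ insertions take a Hecke tableau for $v$ to one for $w$.
If $\mu\subseteq\lambda\in\Hecke(w)$, then $|\lambda\setminus\mu|$ reverse insertions give a Hecke tableau of shape $\mu$ for some $v\le_Lw$.
Comparing lengths with numbers of cells shows that both procedures take reduced tableaux to reduced tableaux.
\end{proof}

\subsection{Permutations}
Let $d(w)=\max_pk_w(p,p)$.
Since $k_w(p,q)\le k_w(p,p)=k_{w^{-1}}(p,p)$, both right hand sides in~\eqref{eq:admissible} are at most $d(w)$.
Partitions $\nu$ with $d(\nu)=d$ correspond bijectively to pairs of $d$--element sets $\Arm(\nu)\subset\ZZ_{>0}$ and $\Leg(\nu)\subset\ZZ_{\le0}$.
For such $\nu$, condition~\eqref{eq:admissible} reads
\begin{equation}
\label{eq:capacity}
\#\big(\Arm(\nu)\cap(p,q]\big)\le d-k_w(p,q)
\quad\mbox{and}\quad
\#\big(\Leg(\nu)\cap(p,q]\big)\le d-k_{w^{-1}}(p,q).
\end{equation}

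\begin{alg}
Let $d\ge d(w)$, $a_0=0$ and $b_0=1$.
For $t=1,\dots,d$:
\begin{itemize}
\item let $a_t>a_{t-1}$ be least such that $\#(\{a_1,\dots,a_t\}\cap(p,q])\le d-k_w(p,q)$ for all $p\le q$;
\item let $b_t<b_{t-1}$ be greatest such that $\#(\{b_1,\dots,b_t\}\cap(p,q])\le d-k_{w^{-1}}(p,q)$ for all $p\le q$.
\end{itemize}
Output the partition $\kappa_d(w)$ with $\Arm=\{a_1,\dots,a_d\}$ and $\Leg=\{b_1,\dots,b_d\}$.
\end{alg}

Each choice is possible, since $k_w(p,q)$ and $k_{w^{-1}}(p,q)$ vanish unless $p$ and $q$ lie between the smallest and largest integers moved by $w$.

\begin{lem}
\label{l:kappa}
A partition $\mu$ contains a $w$--admissible partition if and only if $d(\mu)\ge d(w)$ and $\kappa_{d(\mu)}(w)\subseteq\mu$.
\end{lem}

\begin{proof}
By construction $\kappa_d(w)$ is admissible.
Conversely, let $\nu\subseteq\mu$ be admissible and put $d=d(\mu)$.
Taking $p=q$ in~\eqref{eq:admissible} gives $d\ge d(\nu)\ge d(w)$.
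Replacing $\nu$ by its union with the square of side $d(\nu)+1$ adds one element to each of $\Arm(\nu)$ and $\Leg(\nu)$, which preserves~\eqref{eq:admissible}.
So we may assume $d(\nu)=d$.

Write $\Arm(\nu)=\{a'_1<\dots<a'_d\}$ and suppose $a_s\le a'_s$ for all $s<t$.
If $a'_t$ and $a_s$ lie in $(p,q]$ with $s<t$, then so does $a'_s$.
By~\eqref{eq:capacity}, it follows that $a'_t$ is an allowed choice at step $t$, so $a_t\le a'_t$.
The same argument applies to the legs, hence $\kappa_d(w)\subseteq\nu\subseteq\mu$.
\end{proof}

\begin{ex}
Let $w=s_1s_0s_3s_4$.
Its Hecke tableaux are
\[
\ytableaushort{013,4}\qquad\ytableaushort{01,3,4}\qquad\ytableaushort{013,3,4}
\]
and the first two are reduced.
Here $d(w)=1$.
For $p<q$, the only non-zero right hand sides in~\eqref{eq:admissible} are $k_w(0,1)=k_{w^{-1}}(3,4)=1$, so $\kappa_1(w)=(2)$.
Theorem~\ref{t:main} says that $j^w_\mu(\beta;\bfy)\ne0$ exactly for the following shapes:
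\[
\begin{array}{c|cccccc}
\mu&(2)&(3)&(2,1)&(3,1)&(2,1,1)&(3,1,1)\\ \hline
\mbox{lowest degree in $\bfy$}&2&1&1&0&0&0
\end{array}
\]
All but the last survive at $\beta=0$.
For instance, $j^w_{(2)}(\bfy)=(y_2-y_0)(y_4-y_0)$.
\end{ex}

\subsection{Functions}
\label{ss:functions}
We follow~\cite{LLS2,GHY}.
Let $a\ominus b=\frac{a-b}{1+\beta b}$ and let $\partial_i$ be the divided difference in $x_i,x_{i+1}$.
The double $\beta$--Grothendieck polynomials for $S_m$ are defined by $\fkG_{w_0}=\prod_{i+j\le m}x_i\ominus y_j$ and $\fkG_{ws_i}=\partial_i((1+\beta x_{i+1})\fkG_w)$ when $ws_i<w$.
For $w\in S_\ZZ$, the backstable polynomial $\cev{\fkG}_w$ is obtained by shifting $w$ up by $m$, shifting the variables of the resulting polynomial down by $m$, and letting $m\to\infty$.
It is a power series in $\beta$ whose coefficients are polynomials in the algebraically independent elements
\[
x_i,\qquad y_i,\qquad p_k=\sum_{i\le0}(x_i^k-y_i^k).
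\]

Let $w_\mu$ be the permutation with no descent other than $0$ and with $w_\mu(i)=i+\mu_{1-i}$ for $i\le0$.
Then $G_\mu=\cev{\fkG}_{w_\mu}$ involves only $\beta$, $\bfy$ and the $p_k$.
Each $\cev{\fkG}_w$ is a finite sum $\sum_\mu a^w_\mu(\beta;\bfx;\bfy)G_\mu$ whose coefficients do not involve the $p_k$ (see~\cite[App.~A]{GHY}), and $j^w_\mu(\beta;\bfy)=a^w_\mu(\beta;\bfy;\bfy)$.
In other words, $F_w$ is the image of $\cev{\fkG}_w$ under the map that sends $x_i\mapsto y_i$ and fixes every $p_k$.

With $\deg\beta=-1$, the coefficient $j^w_\mu(\beta;\bfy)$ is homogeneous of degree $\ell(w)-|\mu|$.
Nothing is lost by setting $\beta=-1$, and $j^w_\mu(\bfy)$ is the part of degree $\ell(w)-|\mu|$ in $\bfy$.
By~\cite[Thm.~1]{BKSTY},
\begin{equation}
\label{eq:hecke}
j^w_\mu(\beta;0)=\beta^{|\mu|-\ell(w)}\cdot\#\{\mbox{Hecke tableaux for $w$ of shape $\mu$}\}.
\end{equation}

\section{Main Result}
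\label{s:main}

Let $B^-$ be the Borel subgroup opposite to $B$, let $P\supseteq B$ be parabolic, and put $X=G/P$.
For $w$ in the set $W^P$ of minimal coset representatives, let $X_w=\overline{BwP/P}$ and $X^w=\overline{B^-wP/P}$.
Note that $W^P$ is a lower order ideal for $\le_L$.
Write $\cO^w=[\cO_{X^w}]$ and $\xi_w=[\cO_{X_w}(-\partial X_w)]$, where $\partial X_w$ is the complement of the open cell.

We use the following standard facts~\cite{Bri02,Bri05,GK}.
Schubert varieties have rational singularities.
The boundary $\partial X_w$ is the support of an effective ample Cartier divisor on $X_w$.
Its preimage $\partial Z_w$ in a Bott--Samelson resolution $Z_w\to X_w$ is a simple normal crossings divisor, and $[\cO_{Z_w}(-\partial Z_w)]$ pushes forward to $\xi_w$.
Finally, $\chi_T(\cO^v\cdot\xi_w)=\delta_{vw}$.

\begin{defi}
An \emph{ample pair} in $X$ consists of a smooth irreducible projective variety $Z$, a reduced simple normal crossings divisor $D\subset Z$, and a morphism $\psi:Z\to X$ that is birational onto its image $Y$.
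We require that $D$ be the support of the pullback of an effective ample Cartier divisor on $Y$.
The \emph{class} of the pair is $\eta=\psi_*[\cO_Z(-D)]$.
\end{defi}

For example, $(Z_w,\partial Z_w)$ is an ample pair with class $\xi_w$.
Fix an ample pair.
Also fix a closed connected subgroup $H\subseteq G$ that acts on $(Z,D)$ making $\psi$ equivariant, and a torus $S\subseteq H\cap T$.
Writing $\mathfrak g,\mathfrak b^-,\mathfrak h$ for the Lie algebras, we assume:
\begin{equation}
\label{eq:attractive}
\mbox{some cocharacter of $S$ is positive on every weight of $\mathfrak g/(\mathfrak b^-+\mathfrak h)$.}
\end{equation}
For $w\in W^P$, define
\[
c_w=\chi_S(X,\eta\cdot\cO^w)\in R(S).
\]
We view the representation ring $R(S)$ as a ring of functions on $S$, and write $\ord$ for the order of vanishing at the identity.
The value $\overline c_w\in\ZZ$ of $c_w$ at the identity is the ordinary Euler characteristic.
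Set
\[
r_w=\min\{\ell(w)-\ell(v): v\le_Lw \mbox{ and } [Y]\cdot[X^v]\ne0\mbox{ in }H^*(X)\}.
\]

\begin{thm}
\label{t:geometric}
Assume~\eqref{eq:attractive} and let $w\in W^P$.
\begin{enumerate}
\item[(a)] We have $c_w\ne0$ if and only if $Y\cap X^w\ne\varnothing$ and $\overline c_v\ne0$ for some $v\le_Lw$.
\item[(b)] If $c_w\ne0$, then $\ord c_w=r_w$.
\item[(c)] The integral $\int_X[Y]_S[X^w]_S$ in equivariant cohomology is non-zero if and only if $Y\cap X^w\ne\varnothing$ and the ordinary integral $\int_X[Y][X^v]$ is non-zero for some $v\le_Lw$.
\end{enumerate}
\end{thm}

\subsection{Coefficients via sheaves}
Let $\cB=G/B^-$, with base point $o$.
Define
\[
\cX^w=\{(x,gB^-)\in X\times\cB:x\in gX^w\}
\quad\mbox{and}\quad
\Sigma_w=\{gB^-\in\cB:Y\cap gX^w\ne\varnothing\},
\]
and consider the class
\[
\alpha_w=\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*\eta\cdot[\cO_{\cX^w}]\big)\in K_S(\cB).
\]
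Since $\cX^w\to\cB$ is a fiber bundle with fiber $X^w$ over $o$, we have $\alpha_w|_o=c_w$.
In particular, $\alpha_w$ has rank $\overline c_w$.

The next lemma adapts the construction of Brion~\cite{Bri02}; other equivariant versions of it appear in~\cite{AGM,And}.
It rests on the relative Kawamata--Viehweg theorem~\cite[Thm.~1-2-3]{KMM}, which says the following.
Let $\pi$ be a proper morphism from a smooth variety $\cZ$ onto a variety, and let $A$ be a $\pi$--nef and $\pi$--big $\QQ$--divisor whose fractional part has simple normal crossings support.
Then $R^i\pi_*\omega_\cZ(\lceil A\rceil)=0$ for all $i>0$.

\begin{lem}
\label{l:sheaf}
The set $\Sigma_w$ is closed and irreducible.
There is an $H$--equivariant coherent sheaf $\cG_w$ on $\cB$ with
\begin{equation}
\label{eq:dual}
\alpha_w=\pm[\omega_\cB]\cdot[\cG_w]^\vee,
\end{equation}
where $\vee$ is the duality involution of $K_S(\cB)$.
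Either $\cG_w=0$, or the support of $\cG_w$ is all of $\Sigma_w$.
\end{lem}

\begin{proof}
Let $Z^w\to X^w$ be a Bott--Samelson resolution, so $\widetilde\cX=G\times^{B^-}Z^w$ resolves $\cX^w$.
The map $\widetilde\cX\to X$ is $G$--equivariant, hence a locally trivial fibration.
Its fiber is smooth and irreducible, because $\widetilde\cX$ is and $P$ is connected.
Therefore $\cZ=Z\times_X\widetilde\cX$ is smooth and irreducible, and the preimage $\Delta\subset\cZ$ of $D$ is a simple normal crossings divisor.
The projection $\pi:\cZ\to\cB$ is proper and $H$--equivariant with image $\Sigma_w$, which gives the first claim.
Since $X^w$ has rational singularities, flat base change and the projection formula give
\[
\alpha_w=\pi_*[\cO_\cZ(-\Delta)].
\]

Let $A$ be the pullback to $\cZ$ of the given ample divisor on $Y$.
It is nef and has support $\Delta$.
The map $\cZ\to Y\times\cB$ is birational onto its image, as both resolutions are birational.
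So the generic fiber of $\pi:\cZ\to\Sigma_w$ maps birationally onto its image in $Y$, and $A$ is $\pi$--big.
For small rational $\varepsilon>0$ we have $\lceil\varepsilon A\rceil=\Delta$, hence $R^i\pi_*\omega_\cZ(\Delta)=0$ for $i>0$.
Set
\[
\cG_w=\pi_*\omega_\cZ(\Delta).
\]
Then~\eqref{eq:dual} is Grothendieck duality for $\pi$.
Finally, $\cG_w$ is the direct image of a line bundle on an integral variety that dominates $\Sigma_w$.
It is therefore a torsion-free $\cO_{\Sigma_w}$--module, which gives the last claim.
\end{proof}

We now read off the properties of $\cG_w$ from non-equivariant data.
Part (a) below is a $K$--theoretic counterpart of the description of triple Schubert supports in~\cite[\S2]{CFXY}.

\begin{lem}
\label{l:demazure}
\begin{enumerate}
\item[(a)] We have $\cG_w\ne0$ if and only if $\overline c_v\ne0$ for some $v\le_Lw$.
\item[(b)] We have $\codim\Sigma_w=r_w$.
\end{enumerate}
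\end{lem}

\begin{proof}
For a simple reflection $s$, let $P_s\supset B^-$ be the minimal parabolic subgroup, let $q_s:\cB\to G/P_s$ be the projection, and put $\delta_s=q_s^*q_{s*}$.
Write $s\circ w=sw$ if $sw<w$, and $s\circ w=w$ otherwise.
The elements obtained from $w$ by repeating these operations are exactly the $v\le_Lw$.
The map $P_s\times^{B^-}X^w\to X^{s\circ w}$ is birational if $sw<w$ and is a $\mathbb P^1$--bundle otherwise.
In both cases it pushes the class of the structure sheaf forward to $\cO^{s\circ w}$.
Hence
\begin{equation}
\label{eq:sweep}
\delta_s\alpha_w=\alpha_{s\circ w}
\quad\mbox{and}\quad
q_s^{-1}q_s(\Sigma_w)=\Sigma_{s\circ w}.
\end{equation}

For (a), we work in ordinary $K$--theory.
A non-zero coherent sheaf on $\cB$ has non-zero Hilbert polynomial, so by~\eqref{eq:dual} we have $\cG_w=0$ if and only if $\alpha_w=0$ in $K(\cB)$.
If $\alpha_w=0$, then~\eqref{eq:sweep} gives $\alpha_v=0$, and so $\overline c_v=0$, for all $v\le_Lw$.
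Conversely, suppose all these $\overline c_v$ vanish.
Let $z\in W$ have reduced expression $t_1\cdots t_k$.
Using the Bott--Samelson resolution, the rank of $\delta_{t_1}\cdots\delta_{t_k}\alpha_w$ is the Euler characteristic of $\alpha_w$ on the Schubert variety $\overline{B^-z\,o}\subseteq\cB$.
This rank is zero by~\eqref{eq:sweep}.
Thus $\alpha_w$ pairs to zero with a basis of $K(\cB)$, and $\alpha_w=0$.

For (b), Kleiman transversality shows that $\Sigma_v=\cB$ if and only if $[Y]\cdot[X^v]\ne0$.
By~\eqref{eq:sweep}, passing from $w$ to $s\circ w$ raises the dimension of $\Sigma_w$ by at most one, so $\codim\Sigma_w\le r_w$.
If $\Sigma_w\ne\cB$, then $\Sigma_w\ne q_s^{-1}q_s(\Sigma_w)$ for some $s$, since the groups $P_s$ generate $G$.
For this $s$ we have $sw<w$, and $\dim\Sigma_{sw}=\dim\Sigma_w+1$ by irreducibility.
After $\codim\Sigma_w$ such steps we reach $\cB$, so $r_w\le\codim\Sigma_w$.
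\end{proof}

\subsection{Understanding the restriction to the base point}
In general, an equivariant sheaf can be non-zero near a fixed point while its class restricts to zero there.
Condition~\eqref{eq:attractive} rules this out.
The following is a $K$--theoretic form of the non-vanishing of equivariant multiplicities at attractive fixed points~\cite{Bri97}.

\begin{lem}
\label{l:local}
Assume~\eqref{eq:attractive}.
Let $\cG$ be an $H$--equivariant coherent sheaf on $\cB$ whose support $\Sigma$ is irreducible of codimension $r$ and contains $o$.
Then $[\cG]|_o\in R(S)$ is non-zero and has order $r$.
\end{lem}

\begin{proof}
The open cell $B\cdot o$ is $T$--equivariantly isomorphic to its tangent space $\mathfrak g/\mathfrak b^-$.
Choose an $S$--stable complement $N$ to the image of $\mathfrak h$ in this space, and regard $N$ as a subvariety of $\cB$ through $o$.
By~\eqref{eq:attractive}, some cocharacter $\sigma$ of $S$ acts on $N$ with positive weights.

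Consider the action map $a:H\times N\to\cB$.
The set of $z\in N$ such that $da$ is surjective at $(1,z)$ is open, is $S$--stable, and contains $o$.
It is all of $N$, since $\sigma$ contracts $N$ to $o$.
By $H$--equivariance, $a$ is smooth.
Moreover, $a^*\cG$ is the pullback of $\cG|_N$ along the projection to $N$.
It follows that the derived restriction of $\cG$ to $N$ is just $\cG|_N$, and that $\Sigma\cap N$ has codimension $r$ in $N$.

Let $M$ be the $\CC[N]$--module of sections of $\cG|_N$.
Then $\mathcal K=[\cG]|_o$ is the $K$--polynomial of $M$.
Use $\sigma$ to give the variables of $\CC[N]$ positive degrees $d_i$.
Up to replacing $t$ by $t^{-1}$,
\[
\mathcal K(\sigma(t))=\mathrm{Hilb}(M;t)\cdot\prod_{i=1}^{\dim N}(1-t^{d_i}).
\]
The module $M$ is non-zero and finitely generated, of dimension $\dim N-r$.
So its Hilbert series has a pole of exactly this order at $t=1$, and $\mathcal K(\sigma(t))$ vanishes to order exactly $r$ there.
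This holds for every cocharacter $\sigma$ in a non-empty open cone.
Such cocharacters are Zariski dense in the Lie algebra of $S$, so $\ord\mathcal K=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:geometric}]
By~\eqref{eq:dual}, the elements $c_w$ and $[\cG_w]|_o$ differ by duality and multiplication by a unit.
So they vanish together and have the same order.
If $\cG_w=0$ or $o\notin\Sigma_w$, then $c_w=0$.
Otherwise, Lemmas~\ref{l:sheaf} and~\ref{l:local} show that $c_w\ne0$ and $\ord c_w=\codim\Sigma_w$.
Since $o\in\Sigma_w$ means $Y\cap X^w\ne\varnothing$, parts (a) and (b) follow from Lemma~\ref{l:demazure}.

By equivariant Riemann--Roch, the Chern character of $c_w$ has no terms of degree below $\ell(w)-\dim Y$, and its term of this degree is the integral in (c).
So the integral is non-zero if and only if $c_w\ne0$ and $r_w=\ell(w)-\dim Y$.
The last equality says that $\int_X[Y][X^v]\ne0$ for some $v\le_Lw$.
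For such $v$ we have $\overline c_v=\int_X[Y][X^v]\ne0$, so (c) follows from (a).
\end{proof}

\subsection{Structure constants}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Take $X=G/B$, so $c^w_{uv}=\chi_T(\cO^u\cdot\xi_w\cdot\cO^v)$.
If $u\not\le w$, then all constants in the statement vanish, so assume $u\le w$.
Let $Z=Z^u\times_XZ_w$, and let $D$ be the preimage of $\partial Z_w$.
Since $B^-B$ is dense in $G$, Kleiman transversality applies to this fiber product.
It shows that $Z$ is a resolution of the Richardson variety $Y=X^u\cap X_w$, that $D$ has simple normal crossings, and that $[\cO_Z(-D)]$ pushes forward to $\cO^u\cdot\xi_w$; see~\cite[\S4.2]{Bri05}.
The ample divisor supported on $\partial X_w$ restricts to one on $Y$, so $(Z,D)$ is an ample pair.

Take $H=S=T$.
The weights of $\mathfrak g/\mathfrak b^-$ are the positive roots, so~\eqref{eq:attractive} holds.
If $v\le w$, then $Y\cap X^v$ contains $wB$, and otherwise $X_w\cap X^v$ is empty.
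Now apply parts (a) and (c) of Theorem~\ref{t:geometric} to the element $v$.
\end{proof}

The conjecture in~\cite{CFXY} states that the equivariant cohomology constant for $(u,v,w)$ is non-zero if and only if the ordinary constants for $(u,v',w)$ and $(u',v,w)$ are non-zero for some $v'\le_Lv$ and $u'\le_Lu$.
One direction follows by applying Theorem~\ref{t:structure} twice.
For the other, the non-vanishing for $(u',v,w)$ forces $v\le w$, so the theorem applies.

\section{Proving Theorem~\ref{t:main}}
\label{s:proof}

Fix $w\in S_\ZZ$ and a partition $\mu$.
Take $n$ large, so that $w$ is supported in $I=\{1-n,\dots,n\}$ and $\mu$ fits in the $n\times n$ square.
We realize $j^w_\mu$ using a direct sum map, as in~\cite{And25,And}.
The work lies in placing the reference flag so that~\eqref{eq:attractive} holds.

Let $C$ and $E$ be vector spaces with bases $(\be_i)_{i\in I}$ and $(\bff_i)_{i\in I}$.
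Put $U=C\oplus E$ and $G=GL(U)$.
The torus $S=(\CC^*)^I$ acts on $U_i=\Span(\be_i,\bff_i)$ through its $i$th coordinate $t_i$, and we set $y_i=1-t_i$.
Let $X$ be the variety of flags
\[
W_{-n}\subset W_{1-n}\subset\dots\subset W_n\subset U,\qquad\dim W_p=2n+p.
\]
With $E_p=\Span(\bff_i:i\le p)$, define the embedding
\[
\varphi:\Gr(n,C)\to X,\qquad V\mapsto(V\oplus E_p)_{-n\le p\le n}.
\]
Let $B_C\subset GL(C)$ and $B_E\subset GL(E)$ be the upper triangular subgroups, and put $H=B_C\times B_E$.
The $S$--fixed points of $\Gr(n,C)$ are the spaces $V_\nu=\Span(\be_i:i\in I_\nu)$, where
\[
I_\nu=\Arm(\nu)\cup\big(\{1-n,\dots,0\}\setminus\Leg(\nu)\big).
\]
The Schubert variety $\Omega_\mu=\overline{B_CV_\mu}$ contains $V_\nu$ exactly when $\nu\subseteq\mu$.
Composing its Bott--Samelson resolution with $\varphi$ gives an $H$--equivariant ample pair in $X$, with $Y=\varphi(\Omega_\mu)$ and $\eta=\varphi_*\xi_\mu$.

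To choose the reference flag, set
\[
(\bu_i,\bv_i)=\begin{cases}(\be_i,\ \be_i-\bff_i)&\mbox{if }i\le0,\\(\be_i-\bff_i,\ \be_i)&\mbox{if }i>0.\end{cases}
\]
Let $T$ and $B^-$ be the diagonal and lower triangular subgroups of $G$ for the ordered basis
\begin{equation}
\label{eq:basis}
\bu_0,\bu_{-1},\dots,\bu_{1-n},\quad\bv_{1-n},\dots,\bv_n,\quad\bu_n,\bu_{n-1},\dots,\bu_1.
\end{equation}
Thus $\mathfrak b^-$ sends each basis vector into the span of itself and later ones, and $S\subseteq H\cap T$.
We view $w$ as an element of $W^P$ by letting it permute the $\bv_i$.
With $K_q=\Span(\bv_j:j>q)+\Span(\bu_j:j>0)$, we have
\begin{equation}
\label{eq:rank}
X^w=\big\{W_\bullet:\dim(W_p\cap K_q)\ge\#\{i\le p:w(i)>q\}\mbox{ for all }-n\le p,q\le n\big\}.
\end{equation}

\begin{prop}
\label{p:model}
For $n$ sufficiently large, $c_v=j^v_\mu(-1;\bfy)$ for all $v\le_Lw$.
\end{prop}

This is a matter of matching conventions, and we postpone it to Appendix~\ref{a:functions}.

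\begin{lem}
\label{l:attractive}
Every weight of $\mathfrak g/(\mathfrak b^-+\mathfrak h)$ has the form $t_j/t_i$ with $i\prec j$.
In particular,~\eqref{eq:attractive} holds.
\end{lem}

\begin{proof}
We must show $\Hom(U_i,U_j)\subseteq\mathfrak b^-+\mathfrak h$ whenever $j\preceq i$.
For $j\le i$, the algebra $\mathfrak h$ contains the maps $\theta_{a,b}:U_i\to U_j$ with $\be_i\mapsto a\be_j$ and $\bff_i\mapsto b\bff_j$, for all $a,b\in\CC$.
There are three cases.
\begin{itemize}
\item If $i\le0<j$, then $\bu_j$ and $\bv_j$ come after both $\bu_i$ and $\bv_i$ in~\eqref{eq:basis}.
So $\Hom(U_i,U_j)\subseteq\mathfrak b^-$.
\item If $j\le i\le0$, then $\mathfrak b^-$ contains every map $U_i\to U_j$ that kills $\bv_i=\be_i-\bff_i$.
The maps $\theta_{a,b}$ take all possible values on this vector.
\item If $0<j\le i$, then $\mathfrak b^-$ contains every map from $U_i$ to the line spanned by $\bu_j=\be_j-\bff_j$.
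The maps $\theta_{a,b}$ induce all maps $U_i\to U_j/\CC\bu_j$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}
\label{l:meet}
We have $Y\cap X^w\ne\varnothing$ if and only if $\mu$ contains a $w$--admissible partition.
\end{lem}

\begin{proof}
The intersection is projective and $S$--stable, so it is non-empty if and only if it contains $\varphi(V_\nu)$ for some $\nu\subseteq\mu$.
Let $W_\bullet=\varphi(V_\nu)$.
We compute $W_p\cap K_q$ one weight space at a time.
The vector $\be_i-\bff_i$ lies in $W_p$ exactly when $i\in I_\nu$ and $i\le p$.
Writing $[\,\cdot\,]$ for the indicator of a condition, we get
\[
\dim(W_p\cap K_q\cap U_i)=
\begin{cases}
[\,i\notin\Leg(\nu)\,]\cdot[\,q<i\le p\,]&\mbox{if }i\le0,\\
[\,i\in\Arm(\nu)\,]\cdot[\,i\le p\,]&\mbox{if }0<i\le q,\\
[\,i\in\Arm(\nu)\,]+[\,i\le p\,]&\mbox{if }i>\max(0,q).
\end{cases}
\]
Summing over $i$ and using $\#\Arm(\nu)=\#\Leg(\nu)$ gives
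\[
\dim(W_p\cap K_q)=
\begin{cases}
\#\big(\Arm(\nu)\setminus(p,q]\big)&\mbox{if }p\le q,\\
p-q+\#\big(\Leg(\nu)\setminus(q,p]\big)&\mbox{if }p\ge q.
\end{cases}
\]
On the other hand, $\#\{i\le p:w(i)>q\}$ equals $k_w(p,q)$ if $p\le q$, and equals $p-q+k_{w^{-1}}(q,p)$ if $p\ge q$.
So the conditions in~\eqref{eq:rank} are those of~\eqref{eq:admissible} with $-n\le p\le q\le n$.
The remaining conditions in~\eqref{eq:admissible} have right hand side zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:attractive}, Theorem~\ref{t:geometric} applies.
By Proposition~\ref{p:model} and~\eqref{eq:hecke}, we have $\overline c_v\ne0$ if and only if $\mu\in\Hecke(v)$.
The criterion now follows from Theorem~\ref{t:geometric}(a) with Lemmas~\ref{l:shapes} and~\ref{l:meet}.

The $y_i$ are coordinates on $S$ that vanish at the identity, so the lowest degree of a non-zero $j^w_\mu$ is $r_w$.
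By~\eqref{eq:pullback} in the Appendix and~\eqref{eq:hecke}, the class $\varphi^*[X^v]$ is a combination of the opposite Schubert classes $[\Omega^\rho]$ for $\rho\in\Red(v)$, with positive coefficients.
Hence $[Y]\cdot[X^v]\ne0$ if and only if $\rho\subseteq\mu$ for some $\rho\in\Red(v)$, and then $\ell(v)=|\rho|$.
By Lemma~\ref{l:shapes}, the partitions $\rho$ that arise from some $v\le_Lw$ are those contained in $\lambda\cap\mu$ for some $\lambda\in\Red(w)$.
Therefore
\begin{equation}
\label{eq:r}
r_w=\ell(w)-\max_{\lambda\in\Red(w)}|\lambda\cap\mu|=\min_{\lambda\in\Red(w)}|\lambda\setminus\mu|,
\end{equation}
which completes the proof.
\end{proof}

The number in~\eqref{eq:r} can be computed without listing any tableaux.
Let $M(w,\mu)$ be the matrix whose rows are indexed by the pairs $a<b$ with $w(a)>w(b)$, whose columns are indexed by the cells $(r,c)$ of $\mu$, and whose entries are the products $z_{ar}z'_{bc}$ of independent variables.
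The next proof uses the tangent space method of Purbhoo~\cite{Pur}, which Pak and Robichaux~\cite{PR} applied to decide vanishing of ordinary Schubert structure constants.

\begin{prop}
\label{p:matrix}
The rank of $M(w,\mu)$ is $\max\{|\lambda\cap\mu|:\lambda\in\Red(w)\}$.
\end{prop}

\begin{proof}
Equation~\eqref{eq:r} holds for every $\mu$, so by Lemma~\ref{l:demazure}(b) we must show that the rank is $\ell(w)-\codim\Sigma_w$.
Take a general point $(x,gB^-)$ of $\cZ$.
By generic smoothness, $\codim\Sigma_w$ is the dimension of the cokernel of $d\pi$ at this point, and this cokernel is $T_xX/(T_xY+T_x(gX^w))$.
So we need the rank of the map from $T_xY$ to the normal space of $gX^w$.

Using $H$, we may assume $x=\varphi(V_\mu)$.
Let $Q=\Span(\be_i:i\notin I_\mu)$, so $U=V_\mu\oplus E\oplus Q$.
List the basis of $V_\mu$ by decreasing index and that of $Q$ by increasing index.
Then $T_xY$ is spanned by the matrix units $N_{rc}$ for $(r,c)\in\mu$, where $N_{rc}$ sends the $r$th vector of $V_\mu$ to the $c$th vector of $Q$.

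Order a basis of $U$ by listing that of $V_\mu$, then the $\bff_a$ by increasing $w(a)$, then that of $Q$.
The corresponding translate of $X^w$ has $x$ in its open cell.
Its normal space at $x$ records the coefficients of $\bff_a\mapsto\bff_b$ with $a<b$ and $w(a)>w(b)$.
The stabilizer $P_x$ of $x$ acts transitively on the translates having $x$ in their open cell.
So we may fix this translate and conjugate the $N_{rc}$ by a general $h\in P_x$.
The coefficient of $\bff_a\mapsto\bff_b$ in $hN_{rc}h^{-1}$ is $z_{ar}z'_{bc}$, where $z$ is the block $E\to V_\mu$ of $h^{-1}$ and $z'$ is the block $Q\to E$ of $h$.
These two blocks take arbitrary values independently as $h$ varies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:special}]
For $\lambda\in\Red(w)$ we have $|\lambda\setminus\mu|\ge\ell(w)-|\mu|$, with equality if and only if $\mu\subseteq\lambda$.
Since $j^w_\mu(\bfy)$ is the part of degree $\ell(w)-|\mu|$, the criterion in (a) follows from Theorem~\ref{t:main}.
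To test it, we take $w$ in one-line notation on an interval containing $0$, and $\mu$ as a Young diagram.
Lemma~\ref{l:kappa} decides the lower bound in polynomial time.
By Proposition~\ref{p:matrix}, the upper bound holds if and only if $M(w,\mu)$ has rank $|\mu|$.
Its maximal minors have degree at most $2|\mu|$, so by the Schwartz--Zippel lemma this is tested with one-sided error by substituting random integers between $1$ and $4|\mu|+1$.

For (b), equation~\eqref{eq:hecke} says that $\mu\in\Hecke(w)$ if and only if $j^w_\mu(\beta;\bfy)$ is non-zero with lowest degree $0$.
In that case Theorem~\ref{t:main} provides $\rho$, and we take $\lambda=\mu$.
Conversely, suppose $\rho\subseteq\mu\subseteq\lambda$.
Since $j^w_\rho\ne0$, the partition $\rho$ contains a $w$--admissible partition, and so does $\mu$.
By Theorem~\ref{t:main}, $j^w_\mu$ is non-zero with lowest degree $|\rho\setminus\mu|=0$.
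\end{proof}

\section{Final Remarks}
\label{s:remarks}

\subsection{Dominance order}
Let $\lambda(w)$ be the partition obtained by sorting the code of $w$.
Every shape in $\Red(w)$ lies between $\lambda(w)$ and $\lambda(w^{-1})'$ in dominance order~\cite[Lem.~3.11]{BP}.
Extending this to double $\beta$--Edelman--Greene coefficients is posed as a problem in~\cite[\S5.3]{GHY}.
Theorem~\ref{t:main} gives the following extension, which is the original statement when $e=r=0$.

\begin{cor}
Suppose $j^w_\mu(\beta;\bfy)$ has a non-zero term of degree $e$ in $\beta$ and degree $r$ in $\bfy$.
Then for all $k$,
\[
\sum_{i\le k}\lambda(w)_i-r\ \le\ \sum_{i\le k}\mu_i\ \le\ \sum_{i\le k}\lambda(w^{-1})'_i+e.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{t:main}, some $\lambda\in\Red(w)$ has $|\lambda\setminus\mu|\le r$.
By homogeneity, $|\mu\setminus\lambda|\le r+|\mu|-\ell(w)=e$.
Now apply the dominance bounds to $\lambda$.
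\end{proof}

\subsection{Maximal Hecke shapes}
Our lower bound is explicit, and for $\beta=0$ the upper bound is a rank condition.
For general $\beta$, the upper bound asks whether a Hecke tableau exists, and we do not have an efficient test for this.
By Corollary~\ref{c:special}(b), what is missing is a description of the maximal shapes in $\Hecke(w)$.
These grow along weak order by Lemma~\ref{l:shapes}, but not along Bruhat order.
For example, $31524<51324$, while $(3,2)\in\Hecke(31524)$ and $\Hecke(51324)=\{(4,1)\}$.

\begin{ques}
Given $w$ and $\mu$, can one decide in polynomial time whether $\mu$ is contained in the shape of a Hecke tableau for $w$?
\end{ques}

\subsection{Variants}
Theorem~\ref{t:geometric} holds in every Lie type, and its only hypothesis on the torus is~\eqref{eq:attractive}.
Direct sum maps also exist for isotropic flags~\cite{And25}.
Analogues of Lemmas~\ref{l:attractive} and~\ref{l:meet} for these maps would therefore give non-vanishing criteria for double Stanley functions in Types B, C and D.
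We have not carried this out.

\appendix

\section{Details on the geometric model}
\label{a:functions}

We use the fact that double Grothendieck polynomials with $\beta=-1$ represent the classes $\cO^w$~\cite{FL,LLS2}.
In our conventions, the $i$th $\bfx$--variable is $1$ minus the class of the $i$th subquotient of the tautological flag.
The $j$th $\bfy$--variable is $1$ minus the character of the $j$th basis vector.

\begin{proof}[Proof of Proposition~\ref{p:model}]
Choose $n$ so that for all $v\le_Lw$, every partition in the expansion~\eqref{eq:j} of $F_v$ fits in the $n\times n$ square and every coefficient involves only $\bfy_I=(y_i)_{i\in I}$.
Fix such a $v$.
Let $v^{(m)}\in S_{m+2n}$ fix $1,\dots,m$ and act on the last $2n$ letters as $v$ acts on $I$.

Let $\bfx'$ and $\bfy'$ be lists of $m$ variables.
Then $\fkG_{v^{(m)}}(\beta;\bfx',\bfx_I;\bfy',\bfy_I)$ is symmetric in $\bfx'$ and in $\bfy'$, and setting $x'_1=y'_1$ turns it into the same polynomial for $m-1$.
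So it is supersymmetric in $(\bfx',\bfy')$.
By~\cite{Ste}, there is a single series $\Phi_v\in\QQ[\mathbf p,\bfx_I,\bfy_I][[\beta]]$, in variables $\mathbf p=(\mathrm p_1,\mathrm p_2,\dots)$, that specializes to all of these polynomials under $\mathrm p_k\mapsto\sum_i((x'_i)^k-(y'_i)^k)$.
Letting $m\to\infty$, we see that $\cev{\fkG}_v$ is obtained from $\Phi_v$ by
\[
\mathrm p_k\mapsto\sum_{i\le-n}(x_i^k-y_i^k)=p_k-\sum_{-n<i\le0}(x_i^k-y_i^k).
\]
The map defining $F_v$ sends the right hand side to $p_k$.
Hence $F_v=\Phi_v(p_1,p_2,\dots;\bfy_I;\bfy_I)$.

Now set $\beta=-1$ and work in the completion of $K_S(\Gr(n,C))\otimes\QQ$ at the augmentation ideal, into which $K_S(\Gr(n,C))$ embeds.
Let $\zeta=(\zeta_1,\dots,\zeta_n)$, where the $1-\zeta_i$ are the $K$--theoretic Chern roots of the tautological subbundle.
Substitute
\[
p_k\mapsto\sum_{i=1}^n\zeta_i^k-\sum_{-n<i\le0}y_i^k .
\]
This amounts to setting $x_i=y_i$ for $i\le-n$ and $(x_{1-n},\dots,x_0)=\zeta$.
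So for $\rho$ in the $n\times n$ square, it sends $G_\rho$ to the class $[\cO_{\Omega^\rho}]$ of the opposite Schubert variety.
It sends $F_v$ to
\[
\fkG_{v^{(n)}}(-1;\ \zeta,\bfy_I;\ y_0,\dots,y_{1-n},\bfy_I).
\]
Here the first list of variables comes from the subquotients of the flag $V\oplus E_\bullet$, and the second from the basis~\eqref{eq:basis}.
So this class is $\varphi^*\cO^v$, and~\eqref{eq:j} becomes
\begin{equation}
\label{eq:pullback}
\varphi^*\cO^v=\sum_\rho j^v_\rho(-1;\bfy)\,[\cO_{\Omega^\rho}].
\end{equation}
Pairing with $\xi_\mu$ and using the projection formula gives $c_v=\chi_S(\varphi_*\xi_\mu\cdot\cO^v)=j^v_\mu(-1;\bfy)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} D.~Anderson, \emph{Strong equivariant positivity}, preprint (2023).

\bibitem{And25} D.~Anderson, \emph{Infinite flags and Schubert polynomials}, Forum Math. Sigma 13 (2025).

\bibitem{AGM} D.~Anderson, S.~Griffeth and E.~Miller, \emph{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. 13 (2011), 57--84.

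\bibitem{ARY} D.~Anderson, E.~Richmond and A.~Yong, \emph{Eigenvalues of Hermitian matrices and equivariant cohomology of Grassmannians}, Compos. Math. 149 (2013), 1569--1582.

\bibitem{BP} S.~Billey and B.~Pawlowski, \emph{Permutation patterns, Stanley symmetric functions, and generalized Specht modules}, J. Combin. Theory Ser. A 127 (2014), 85--120.

\bibitem{Bri97} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997), 225--267.

\bibitem{Bri02} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002), 137--159.

\bibitem{Bri05} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005, 33--85.

\bibitem{BKSTY} A.~Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis and A.~Yong, \emph{Stable Grothendieck polynomials and $K$-theoretic factor sequences}, Math. Ann. 340 (2008), 359--382.

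\bibitem{CFXY} Y.~Chen, N.~J.~Y.~Fan, R.~Xiong and M.~Yao, \emph{Non-vanishing of single, double, and triple Schubert structure constants}, arXiv:2608.17378.

\bibitem{CY} J.~C.-A.~Chou and T.~Yu, \emph{A positive combinatorial formula for the double Edelman--Greene coefficients}, arXiv:2512.12185.

\bibitem{EG} P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. 63 (1987), 42--99.

\bibitem{FL} W.~Fulton and A.~Lascoux, \emph{A Pieri formula in the Grothendieck ring of a flag bundle}, Duke Math. J. 76 (1994), 711--729.

\bibitem{GK} W.~Graham and S.~Kumar, \emph{On positivity in $T$-equivariant $K$-theory of flag varieties}, Int. Math. Res. Not. (2008), arXiv:0801.2776.

\bibitem{GHY} A.~Gregory, Z.~Hamaker and T.~Yu, \emph{Tableau formula for vexillary double Edelman--Greene coefficients}, arXiv:2412.20615.

\bibitem{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

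\bibitem{LLS1} T.~Lam, S.~J.~Lee and M.~Shimozono, \emph{Back stable Schubert calculus}, Compos. Math. 157 (2021), 883--962.

\bibitem{LLS2} T.~Lam, S.~J.~Lee and M.~Shimozono, \emph{Back stable $K$-theory Schubert calculus}, Int. Math. Res. Not. (2023).

\bibitem{PR} I.~Pak and C.~Robichaux, \emph{Vanishing of Schubert coefficients in probabilistic polynomial time}, preprint (2025).

\bibitem{Pur} K.~Purbhoo, \emph{Vanishing and nonvanishing criteria in Schubert calculus}, Int. Math. Res. Not. (2006).

\bibitem{RYY} C.~Robichaux, H.~Yadav and A.~Yong, \emph{Equivariant cohomology, Schubert calculus, and edge labeled tableaux}, arXiv:1908.11224.

\bibitem{Ste} J.~Stembridge, \emph{A characterization of supersymmetric polynomials}, J. Algebra 95 (1985), 439--444.

\bibitem{ZHYMK} M.~R.~Zeng, J.~Hasan, X.~Yang, E.~X.~Meng and H.~Kvinge, \emph{PatternMiner: Automated mathematical discovery through LLM-guided training and interpretation of small models}, arXiv:2611.33966.

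\end{thebibliography}

\end{document}
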